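\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Dirichlet problem in a planar domain with two colliding holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:} We consider a planar domain in which two real analytic boundary arcs, for instance the boundaries of two holes, lie at signed distance $\delta$. They are apart for $\delta>0$, have a simple tangency for $\delta=0$, and cross for $\delta<0$. We prove that for small $\delta>0$ the solution of the Dirichlet problem, away from the contact point, is the sum of a convergent power series in an explicit exponentially small quantity $q(\delta)$. Each coefficient is the Borel sum of a power series in $\delta$. The coefficient of order zero, continued to $\delta<0$, is exactly the solution for overlapping holes. We obtain analogous representations for capacities and for Dirichlet eigenvalues. Then we show that Borel summation cannot be avoided. The Taylor series of the solution diverges in every such geometry for generic data, and so does that of the first eigenvalue for two equal circular holes in a large domain. In both cases we find the exact rate of divergence.

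\section{Introduction}

A singular perturbation of a domain is usually described by an asymptotic expansion, which determines the solution only up to a remainder. The functional analytic approach of Lanza de Cristoforis asks for more, namely an exact formula made of convergent series and known functions of the parameters (see \cite{DLM}). Dalla Riva and Musolino \cite{DM} have found such a formula for the Dirichlet problem in a planar domain with two small holes which collapse to one point. The corresponding multiscale expansions are due to Bonnaillie-No\"el, Dambrine, and Lacave \cite{BDL}. In these works the gap between the holes is at least comparable with their size.

The opposite regime, in which the gap is much smaller than the holes, is the one that matters for densely packed composites. It has been studied since the work of Keller \cite{Ke}. We mention Bao, Li, and Yin \cite{BLY}, Kang, Lee, and Yun \cite{KLY}, and Li \cite{Li} for sharp estimates and leading terms. For expansions to all algebraic orders in domains with thin ligaments we refer to Maz'ya, Nazarov, and Plamenevskii \cite{MNP84,MNP}. To our knowledge, exact formulas have been available only when the variables separate. For general shapes it was not known whether the expansions converge, whether they can be summed, or what lies beyond all their orders. In this paper we answer these questions for the planar Dirichlet problem.

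We first describe the geometry. We identify $\mathbb{R}^2$ with $\mathbb{C}$, denote its points by $\xi=(\xi_1,\xi_2)$, and consider bounded open sets $\Omega(\delta)$, defined for real $\delta$ near $0$, which satisfy two conditions.
\begin{enumerate}
\item[(H1)] There are a rectangle $Q\equiv[-d_1,d_1]\times[-d_2,d_2]$ and real analytic functions $h_1,h_2$ with values in $]-d_2,d_2[$ such that $\Omega(\delta)\cap Q=\{\xi\in Q: h_1(\xi_1,\delta)<\xi_2<h_2(\xi_1,\delta)\}$. For $\delta=0$ the two graphs meet only at the origin, where they are horizontal. For some $\kappa>0$,
\begin{equation}\label{gap}
h_2-h_1=\delta+\kappa\xi_1^2+O(|\xi_1|^3+|\delta\xi_1|+\delta^2)\,.
\end{equation}
\item[(H2)] The set $\Omega(0)$ is Lipschitz at all boundary points but the origin. There are Lipschitz maps $\Theta_\delta$ of the plane, real analytic in $\delta$ for the Lipschitz norm and with $\Theta_0=\mathrm{id}$, which take $\Omega(0)\setminus Q$ onto $\Omega(\delta)\setminus Q$ and take the two vertical sides of $\Omega(0)\cap Q$ affinely onto those of $\Omega(\delta)\cap Q$.
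\end{enumerate}
The basic example is
\[
\Omega(\delta)\equiv\Omega^o\setminus\bigl(\mathrm{cl}\,\Omega_1\cup((0,\delta)+\mathrm{cl}\,\Omega_2)\bigr)\,,
\]
where $\Omega_1$ and $\Omega_2$ are holes which touch at the origin and whose curvatures there add up to $2\kappa$. A hole which meets the outer boundary, and a dumbbell whose neck pinches off, are also included.

Next we fix a locally Lipschitz real function $f$ on $\partial\Omega(0)\setminus\{0\}$. We write it as $f_j(\xi_1)$ on the graph of $h_j$ and assume that $f_1$ and $f_2$ are real analytic near $0$. We allow $f_1(0)\neq f_2(0)$. Let $f_\delta$ be equal to $f_j(\xi_1)$ on the graph of $h_j(\cdot,\delta)$ and to $f\circ\Theta_\delta^{-1}$ on the rest of $\partial\Omega(\delta)$. Given $\lambda\in\mathbb{C}$ and $\varrho\in C^\infty_c(\Omega(0))$, we look for a bounded function $u$ such that
\begin{equation}\label{dir}
\left\{
\begin{array}{ll}
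-\Delta u-\lambda u=\varrho&\text{in }\Omega(\delta)\,,\\
u=f_\delta&\text{on }\partial\Omega(\delta)\,.
\end{array}
\right.
\end{equation}
No boundary value is prescribed at the points where the two graphs meet. If $\lambda$ is not a Dirichlet eigenvalue of $\Omega(\delta)$, there is exactly one solution, which we call $u_\delta$.

Our formulas contain one explicit function. For small $\delta>0$ the function $h_2-h_1$ has two small conjugate zeros $\xi^\pm$, with $\Im\xi^+>0$. There the complexified arcs meet at the complex angles $\theta^\pm\equiv(\arctan\partial_{\xi_1}h_2-\arctan\partial_{\xi_1}h_1)(\xi^\pm,\delta)$. We set
\begin{equation}\label{q}
\ell(\delta)\equiv\pi i\Bigl(\frac1{\theta^+}-\frac1{\theta^-}\Bigr)\,,\qquad q(\delta)\equiv e^{-\pi\ell(\delta)}\,.
\end{equation}
The product $\sqrt\delta\,\ell(\delta)$ is real analytic at $0$, and $q(\delta)=e^{-\pi^2/\sqrt{\kappa\delta}}(1+O(\sqrt\delta))$.

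Let $\lambda$ lie outside the Dirichlet spectrum of $\Omega(0)$. In our main Theorem \ref{main} we prove that, on each compact subset of $\Omega(0)$ and for small $|\delta|$,
\begin{equation}\label{intro}
u_\delta=\sum_{k=0}^\infty q(\delta)^k\,U_k(\sqrt\delta)\quad\text{if }\delta>0\,,\qquad\qquad u_\delta=U_0\bigl(i\sqrt{|\delta|}\bigr)\quad\text{if }\delta<0\,.
\end{equation}
The series converges, and each $U_k$ is the Borel sum of a formal power series in $\delta$. Thus the series $\sum a_n\delta^n$ which describes two separate holes to all algebraic orders has a canonical sum, and this sum solves the problem in which the holes \emph{overlap}. The same theorem covers the capacity. Theorem \ref{eig} gives \eqref{intro} for every eigenvalue which tends to a simple eigenvalue of $\Omega(0)$, and a matrix version in the multiple case.

It follows that $u_\delta$ is a $C^\infty$ function of $\delta$, of Gevrey class $3$, across the change of topology. This is optimal. For the Laplace equation we show in Theorem \ref{div} that
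\[
a_n=\Bigl(-\frac2\pi\Im U_1(0)+o(1)\Bigr)\,(2n-1)!\,\Bigl(\frac{\kappa}{\pi^4}\Bigr)^n\qquad\text{as }n\to\infty\,,
\]
and that in every geometry $\Im U_1(0)\neq0$ for all $f$ outside a proper linear subspace. For such data $u_\delta$ is not a real analytic function of $\sqrt\delta$. Theorem \ref{discs} gives a similar formula for the first eigenvalue in the presence of two circular holes. We do not treat degenerate tangencies or higher dimensions.

The proof borrows from holomorphic dynamics. The composition of the Schwarz reflections in two tangent arcs has a parabolic fixed point (see Nakai \cite{Na}), and a conformal map which straightens the neck is a Fatou coordinate of its unfolding. Such coordinates go back to Douady, Lavaurs, and Shishikura \cite{Sh}; see also Glutsyuk \cite{Gl} and Marde\v si\'c, Roussarie, and Rousseau \cite{MRR}. Summability in the parameter was proved by Christopher and Rousseau \cite{CR} for the associated invariants and by Rib\'on \cite{Ri} for the coordinates themselves. Related results for finite systems of differential equations are due to Lambert and Rousseau \cite{LR} and Klime\v s \cite{Kl}. We need, and prove, a version in Hilbert space, which straightens the neck and decouples all its transverse modes at once. The resulting change of variables is not real. We insert it in the boundary value problem by analytic distortion, an idea of Aguilar and Combes \cite{AC} and Hunziker \cite{Hu}. The passage from an exponentially small imaginary part to the growth of Taylor coefficients follows Bender and Wu \cite{BW}.

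The plan is the following. Section \ref{sum} collects what we need on Borel summation. In Section \ref{neck} we introduce coordinates in the neck. In Section \ref{ode} we solve an auxiliary evolution equation, and in Section \ref{aux} we use it to replace the neck by boundary conditions. Section \ref{rep} contains the representation theorems and Section \ref{as} the results on divergence.

\section{Summable functions and convergent transseries}\label{sum}

Let $\mathcal{X}$ be a complex Banach space and let
\[
S(\vartheta,\rho)\equiv\{\epsilon\in\mathbb{C}:\ 0<|\epsilon|<\rho\,,\ -\vartheta<\arg\epsilon<\pi+\vartheta\}\,.
\]
We denote by $\mathcal{S}(\mathcal{X})$ the set of the bounded holomorphic maps $a$ from some $S(\vartheta,\rho)$, with small $\vartheta,\rho>0$, to $\mathcal{X}$ such that
\begin{equation}\label{jump}
\|a(\epsilon)-a(-\epsilon)\|\le Ce^{-c/\epsilon}\qquad\forall\epsilon\in\,]0,\rho[
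\end{equation}
for some $C,c>0$. We shrink $\vartheta$ and $\rho$ whenever convenient.

\begin{lem}\label{borel}
Let $a\in\mathcal{S}(\mathcal{X})$.
\begin{enumerate}
\item[(i)] There are $a_n\in\mathcal{X}$ and $C>0$ such that $\|a(\epsilon)-\sum_{n<N}a_n\epsilon^{2n}\|\le C^{N+1}(2N)!\,|\epsilon|^{2N}$ on $S(\vartheta,\rho)$ for all $N$. Moreover, $a$ is the Borel sum of this series. Namely, $\hat a(y)\equiv\sum a_ny^n/(2n)!$ continues analytically along the negative axis, and $a(i\sqrt{|\delta|})=\int_0^\infty e^{-\tau}\hat a(\delta\tau^2)\,d\tau$ for small $\delta<0$.
\item[(ii)] If $a(\epsilon)-a(-\epsilon)=(a_*+o(1))e^{-c/\epsilon}$ as $\epsilon\to0^+$, then $c^{2n}a_n/(2n-1)!\to a_*/(\pi i)$.
\end{enumerate}
\end{lem}
\proof
By the Phragm\'en--Lindel\"of principle, \eqref{jump} holds with $|\epsilon|$ and a smaller $c$ in a sector around the positive axis. As a function of $y=\epsilon^2$, the map $a$ is therefore bounded on a sector which overlaps itself, and its two determinations differ by $O(\exp(-c|y|^{-1/2}))$. The Ramis--Sibuya theorem states that such a function has a Gevrey expansion of order $2$ in $y$, which is the estimate in (i). Watson's theorem states that a function with a Gevrey expansion of order $1$ in $\epsilon$, on a sector of opening larger than $\pi$, is the Borel sum of this expansion in the bisecting direction. Both theorems can be found in Balser \cite{Ba}. Finally, Cauchy's formula on a keyhole contour in the $y$-plane gives
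\[
a_n=\frac1{\pi i}\int_0^{\rho/2}\bigl(a(\epsilon)-a(-\epsilon)\bigr)\,\epsilon^{-2n-1}\,d\epsilon+O(C^n)\,,
\]
and (ii) follows.
\qed

\medskip

We write $a(0)\equiv a_0$. For $\delta<0$ we agree that $\sqrt\delta\equiv i\sqrt{|\delta|}$ and $q(\delta)\equiv0$. We say that an $\mathcal{X}$-valued function $\mathsf{u}$ of small real $\delta\neq0$ is a \emph{convergent transseries}, and write $\mathsf{u}\in\mathcal{T}(\mathcal{X})$, if
\[
\mathsf{u}(\delta)=U(\sqrt\delta,q(\delta))\,,\qquad U(\epsilon,q)=\sum_{k\ge0}q^kU_k(\epsilon)\,,
\]
where $\epsilon\mapsto U(\epsilon,\cdot)$ is of class $\mathcal{S}$ with values in the space of bounded holomorphic maps from a disc $\{|q|<q_0\}$ to $\mathcal{X}$. In particular, all the $U_k$ belong to $\mathcal{S}(\mathcal{X})$, and $\|U_k\|\le Cq_0^{-k}$ on a common sector. This is the precise meaning of \eqref{intro}.

\begin{lem}\label{T}
The following statements hold.
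\begin{enumerate}
\item[(i)] Let $\epsilon^2=\kappa\delta+O(\delta^2)$ be real analytic in $\delta$, with $\epsilon\sim\sqrt\kappa\sqrt\delta$. If $a$ is of class $\mathcal{S}$ and $\mathcal{U}$ is holomorphic near $(0,0,a(0))$, then $\delta\mapsto\mathcal{U}[\epsilon^2,q(\delta),a(\epsilon)]$ is of class $\mathcal{T}$. Likewise, $\mathcal{T}$ is stable under maps which are holomorphic near the limit value.
\item[(ii)] The $U_k$ are determined by the values of $\mathsf{u}$ for $\delta>0$.
\item[(iii)] Every $\mathsf{u}\in\mathcal{T}(\mathcal{X})$ extends smoothly to $\delta=0$, with $\|\partial_\delta^n\mathsf{u}\|\le C^{n+1}(n!)^3$ near $0$. Its Taylor series is the series of $U_0$.
\end{enumerate}
\end{lem}
\proof
Holomorphic maps are locally bounded and locally Lipschitz, and $\epsilon$ is an odd holomorphic function of $\sqrt\delta$. This gives (i). If $\mathsf{u}=0$ for $\delta>0$, then the series of $U_0$ vanishes, so $U_0=0$ by Lemma \ref{borel}. We divide by $q$ and iterate to obtain (ii). On each side of $0$, the function $\mathsf{u}$ extends holomorphically to a sector around the real axis. There it has the Gevrey expansion of $U_0$, because $|q|\le e^{-c|\delta|^{-1/2}}$. Cauchy's estimates then give (iii).
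\qed

\section{Coordinates in the neck}\label{neck}

From now on, functions of $x$ or $z$ also depend on the parameter $\epsilon^2$ of the next lemma. Unless a domain is specified, `holomorphic' means jointly holomorphic near the origin in all the variables, including $\epsilon^2$. We set $p(z)\equiv z^2+\epsilon^2$.

\begin{lem}\label{chart}
There exist a conformal coordinate $z$ near $0$ and a real parameter $\epsilon^2=\kappa\delta+O(\delta^2)$, both real analytic in $\delta$, and holomorphic functions $v$ and $b$ with the following properties.
\begin{enumerate}
\item[(i)] The function $v$ is real for real arguments, and $v/p$ is holomorphic and equals $1$ at the origin.
\item[(ii)] Let $E(x,\tau)$ be the flow of $v(z)\partial_z$ at the complex time $\tau$. Then the lower arc is the real axis, and the upper arc is the image of the real axis under $x\mapsto(\mathrm{id}+p^2b)(E(x,i))$.
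\end{enumerate}
Moreover, (i) and (ii) imply that, for each small $r>0$, there is a holomorphic function $\beta$ such that
\begin{equation}\label{length}
\int_{-r}^r\frac{dx}{v(x)}=\ell(\delta)+\beta(\epsilon^2)\qquad\text{for small }\delta>0\,.
\end{equation}
\end{lem}
\proof
The conformal map $z\mapsto z+ih_1(z,\delta)$ takes the real axis to the lower arc. In the coordinate $z$ the upper arc is a graph $\Im z=h(\Re z)$, where $h$ again has the expansion \eqref{gap}. We apply the Weierstrass preparation theorem, a real translation of size $O(\delta)$, and a dilation by $\kappa$. Then $h/p$ is holomorphic and equals $1$ at the origin, for a suitable $\epsilon^2$. We take
\[
v\equiv h\,\frac{\arctan h'}{h'}\,.
\]
Let $\sigma(x)\equiv(E(x,i)+E(x,-i))/2$. The curve $x\mapsto E(x,i)$ is the graph of the holomorphic function $h_v$ defined by $h_v(\sigma(x))=(E(x,i)-E(x,-i))/(2i)$. If $p(x_0)=0$, then $E(x_0,\tau)=x_0$ and $\partial_xE(x_0,\tau)=e^{\tau v'(x_0)}$. Hence $h_v(x_0)=0$ and $h_v'(x_0)=\tan v'(x_0)=h'(x_0)$. The upper arc is parametrized by $E(x,i)+i(h-h_v)(\sigma(x))$. The last term, as a function of $E(x,i)$, vanishes to second order on $\{p=0\}$. This defines $b$.

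For $\delta<0$, (ii) shows that the value of $v'$ at a zero of $p$ is the oriented angle between the arcs, which is conformally invariant. By analytic continuation in $\epsilon$ we have $v'(\pm i\epsilon)=\theta^\pm$. Then \eqref{length} follows from the residue theorem, with $\beta$ the mean of the integrals of $1/v$ along the two half circles from $-r$ to $r$.
\qed

\medskip

We fix a smooth real function $\chi$ with $\chi(s)=0$ for $s\le1/3$ and $\chi(s)=1$ for $s\ge2/3$. Let $b^*$ be obtained from $b$ by conjugating its Taylor coefficients, and let
\[
\Gamma_s(z)\equiv z+p(z)^2\bigl(\chi(s)b(z)+\chi(-s)b^*(z)\bigr)\qquad\forall s\in[-1,1]\,.
\]
Let $r$ be small and let $\delta\neq0$ be real and much smaller. On $\mathcal{I}\equiv\{x\in\,]-3r,3r[\,:v(x)>0\}$ we use the variable $\zeta\equiv\int dx/v$. It ranges over a bounded interval if $\delta>0$ and over two half-lines if $\delta<0$. Let $\mathbb{T}\equiv\mathbb{R}/2\mathbb{Z}$. For a complex function $\psi$ on $\mathcal{I}\times\mathbb{T}$ which is small in the $C^1$ norm of the variables $(\zeta,s)$, we set
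\[
Z(s)\equiv Z(\zeta,s)\equiv\Gamma_s\bigl(E(x,is+\psi(\zeta,s))\bigr)\qquad\forall s\in[-1,1]\,.
\]
In the conformal coordinate $\int dz/v$ this map reads $\zeta+is+\psi+O(v)$, where the remainder is $O(v)$ together with its gradient. So for $\psi=0$ the pairs $(\zeta,s)$ with $0<s<1$ are coordinates on a part of $\Omega(\delta)$, which we call the \emph{neck}.

We say that $\psi$ is \emph{real} if $\psi(\zeta,-s)=\overline{\psi(\zeta,s)}$. In this case $Z(-s)=\overline{Z(s)}$, and $\psi$ takes real values for $s=0,1$. If in addition $\psi=0$ for $|x|\ge2r$, then $Z$ is just another parametrization of the same neck.

The Euclidean metric is $m(z,\bar z)\,dz\,d\bar z$ with $m$ holomorphic. For any small $\psi$, real or not, let $\mathsf{g}$ be the matrix in the variables $(\zeta,s)$ of the symmetric tensor
\[
m(z,\tilde z)\,dz\,d\tilde z\,,\qquad z=Z(s)\,,\quad\tilde z=Z(-s)\,.
\]
We set $W_\psi\equiv\sqrt{\det\mathsf{g}}$ and $\mathsf{A}_\psi\equiv W_\psi\,\mathsf{g}^{-1}$. The first derivatives of $Z$ are divisible by $v(x)$. Hence $\mathsf{A}_\psi$ and $W_\psi/v^2$ are holomorphic functions of $x$, $\epsilon^2$, and the values of $\psi$ and $\nabla\psi$ at $(\zeta,\pm s)$, uniformly in $s$. At the origin they equal $I$ and $m(0,0)$. We also set
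\[
B_\psi\equiv(1-s)\,\mathsf{f}_1(Z(0))+s\,\mathsf{f}_2(Z(1))\,,
\]
where $\mathsf{f}_j$ is the holomorphic function of $z$ which agrees with $f_\delta$ on the $j$-th arc.

With $E=E(x,is+\psi)$, the identity $v(x)\partial_xE=\partial_\tau E=v(E)$ gives
\begin{equation}\label{CR}
Z_s-iZ_\zeta=\Gamma_s'(E)\,v(E)\,(\psi_s-i\psi_\zeta)+(\partial_s\Gamma_s)(E)\,.
\end{equation}
Since $\partial_s\Gamma_s$ is divisible by $p^2$, it follows that
\begin{equation}\label{almost}
\mathsf{A}_\psi=I+O(|v|+|\nabla\psi|)\,.
\end{equation}
Moreover, $\mathsf{A}_\psi=I$ at all $\zeta$ for which \eqref{CR} vanishes identically in $s$.

\section{An auxiliary evolution equation}\label{ode}

Let $H$ be a complex Hilbert space and let $\Lambda$ be a self-adjoint operator in $H$ with spectrum in $\pi\mathbb{Z}$. We denote by $\Pi_+$, $\Pi_-$, $\Pi_0$ its positive, negative, and null spectral projections. Let $F$ be a holomorphic map of $(x,\epsilon^2,Y)\in\mathbb{C}^2\times H$ with values in $H$. We consider the equation
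\begin{equation}\label{eq}
\frac{dY}{d\zeta}=\Lambda Y+v(x)F[x,\epsilon^2,Y]\,,\qquad d\zeta=\frac{dx}{v(x)}\,.
\end{equation}
We uniformize it by setting
\[
x=X(t)\equiv-\epsilon\cot(\epsilon t)\,,\qquad T\equiv\pi/\epsilon\,,
\]
so that $X'=p(X)$ and $d\zeta=(p/v)\,dt$. For large $R$ we introduce the wedge $\Sigma\equiv\{t:\Im t\ge|\Re t|-R\}$ and the domain
\[
D_\epsilon\equiv\mathbb{C}\setminus\Bigl(\bigcup_{n\le0}(nT+\Sigma)\cup\bigcup_{n\ge1}(nT-\Sigma)\Bigr)\,.
\]
We put $r\equiv1/(4R)$ and $J\equiv[-2r,-r]\cup[r,2r]$. A function on $D_\epsilon$ is regarded as a function of real $x$ by means of
\[
t(x)\equiv-\epsilon^{-1}\arctan(\epsilon/x)\ \text{ if }x<0\,,\qquad t(x)\equiv T-\epsilon^{-1}\arctan(\epsilon/x)\ \text{ if }x>0\,.
\]
For small $\epsilon\in S(\pi/8,\rho)$ this makes sense on $J$. If $\epsilon$ is positive or purely imaginary, it makes sense on all of $\mathcal{I}$, with $t(0)=T/2$ in the first case.

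\begin{prop}\label{Y}
There is $C>0$ such that for every large $R$ there is $\rho>0$ with the following property. For $\epsilon\in S(\pi/8,\rho)$, equation \eqref{eq} has a holomorphic solution $Y_\epsilon$ on $D_\epsilon$ such that
\begin{enumerate}
\item[(i)] $\|Y_\epsilon\|\le C/R$ and $\|(I-\Pi_0)Y_\epsilon\|\le C|v(x)|$;
\item[(ii)] the map $\epsilon\mapsto Y_{\epsilon|J}$ belongs to $\mathcal{S}(C(J,H))$.
\end{enumerate}
If $F$ depends holomorphically and boundedly on a further parameter $\lambda$, then so does $Y_\epsilon$, and all the estimates are uniform in $\lambda$.
\end{prop}
\proof
{\it Step 1: the domain.} Let $d(t)\equiv\mathrm{dist}(t,T\mathbb{Z})$. On $D_\epsilon$ we have $d\ge R/\sqrt2$ and $|X'|\le Cd^{-2}$. For $\rho$ small it follows that $|X|\le C/R$ and $d\zeta/dt=1+O(1/R)$.

Let $L$ be the line through $T/2$ with slope $1$ if $\Re T\ge0$ and with slope $-1$ otherwise. It makes an angle of at least $\pi/8$ with $T\mathbb{R}$. The wedges with $n\le0$ lie above $L$ and the others lie below. Thus $D_\epsilon$ is the region between two $1$-Lipschitz graphs, and each of its points lies on a $1$-Lipschitz graph contained in $D_\epsilon$. We call such graphs admissible. If $t$ and $t'$ lie on an admissible graph, with $t'$ to the left of $t$, then for large $R$
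\begin{equation}\label{kernel}
\|e^{(\zeta(t)-\zeta(t'))\Lambda}\Pi_-\|\le e^{-3|\Re(t-t')|}\,,\qquad\|e^{(\zeta(t')-\zeta(t))\Lambda}\Pi_+\|\le e^{-3|\Re(t-t')|}\,.
\end{equation}

Any two points of $D_\epsilon$ are joined in $D_\epsilon$ by two vertical segments and a segment of $L$. We claim that $\int|dx|\le C/R$ on this path. Indeed, $\int d^{-2}|dt|\le C/R$ on every segment in $D_\epsilon$ which makes an angle of at least $\pi/8$ with $T\mathbb{R}$. If the vertical direction makes a smaller angle, then $d(t)\ge c\min(|t|,|t-T|)$ on $D_\epsilon$, and the bound holds on every segment.

{\it Step 2: existence.} We solve
\begin{equation}\label{int}
Y(t)=\int_{2R}^t\Pi_0F\,dx'+\int_{-\infty}^te^{(\zeta(t)-\zeta(t'))\Lambda}\Pi_-F\,dx'-\int_t^{+\infty}e^{(\zeta(t)-\zeta(t'))\Lambda}\Pi_+F\,dx'\,,
\end{equation}
where $x'=X(t')$, $F=F[x',\epsilon^2,Y(t')]$, and the last two integrals run along an admissible graph. Let $Y$ be small and holomorphic. By Cauchy's theorem and \eqref{kernel}, each spectral component of the right hand side is independent of the paths and is holomorphic in $t$. By Step 1 the right hand side has supremum norm $O(1/R)$, hence is holomorphic, and it has Lipschitz constant $O(1/R)$ with respect to $Y$. The contraction principle yields $Y_\epsilon$.

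Equation \eqref{eq} holds componentwise. Since $dY_\epsilon/d\zeta$ and $F$ take values in $H$, the function $Y_\epsilon$ takes values in the domain of $\Lambda$. The paths may be chosen to end along $L$, and a given $L$ stays in $D_\epsilon$ when $\epsilon$ varies slightly. So the Picard iterates and their limit are holomorphic in $(\epsilon,t)$. Finally, $X''/X'=2X$ implies $|X'(t')|\le|X'(t)|e^{|\Re(t-t')|}$ on admissible graphs. Together with \eqref{kernel}, this completes the proof of (i).

{\it Step 3: comparison of two solutions.} Let $Y$ and $\tilde Y$ be solutions of size $O(1/R)$ along a $1$-Lipschitz graph $\gamma$ over an interval $[a,a']$. Assume that $d\ge R/\sqrt2$ on $\gamma$ and that $\int_\gamma|dx|\le C/R$. Let $n(t)$ be the distance from $\Re t$ to $\{a,a'\}$, and let $t_1\in\gamma$. We claim that
\begin{equation}\label{local}
\|(Y-\tilde Y)(t)\|\le C\omega(t)\,,\qquad\omega(t)\equiv\|\Pi_0(Y-\tilde Y)(t_1)\|+e^{-n(t_1)}+e^{-n(t)}\,.
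\end{equation}
To see this, we write the variation of constants formula for $Y-\tilde Y$. We start from the left end for $\Pi_-$, from the right end for $\Pi_+$, and from $t_1$ for $\Pi_0$. We always have $\omega(t')\le e^{|\Re(t-t')|}\omega(t)$. If $t'$ is between $t_1$ and $t$, then $\omega(t')\le2\omega(t)$, because $n$ is concave. Hence $M\equiv\sup_\gamma\|Y-\tilde Y\|/\omega$ satisfies $M\le C+CM/R$, which proves \eqref{local}.

{\it Step 4: proof of (ii).} Let $\epsilon>0$. Since $X$ is even in $\epsilon$, the functions $Y_\epsilon$ and $Y_{-\epsilon}$ solve the same $T$-periodic equation. We compare them with periodic solutions on the domains $D^\pm\equiv\mathbb{C}\setminus\bigcup_{n\in\mathbb{Z}}(nT\pm\Sigma)$.

Step 2 applies on $D^\pm$ in the space of $T$-periodic functions, with any base point and any value of size $O(1/R)$ for $\Pi_0Y$ there. Indeed, two points can be joined by two vertical segments and a remote horizontal one. Also, $\int_t^{t+T}\Pi_0F\,dx'$ vanishes for periodic $Y$, because it is independent of $t$ and tends to $0$ as $|\Im t|\to\infty$. We obtain periodic solutions $Y^\pm$ on $D^\pm$ with
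\[
\Pi_0Y^+(2R)=0\,,\qquad\Pi_0Y^-(T/2)=\Pi_0Y^+(T/2)\,.
\]

Let $\gamma$ be the graph of $\min(0,|\Re t|-3R/2)$ over $[-3T/4,3T/4]$. It lies in $D_\epsilon\cap D_{-\epsilon}\cap D^+$. By \eqref{local} with $t_1=2R$,
\[
Y_{\pm\epsilon}(t)=Y^+(t)+O(e^{-T/4})\qquad\forall t\in\gamma\,,\ |\Re t|\le T/2\,.
\]
By periodicity, it follows that $\Pi_0(Y_{\pm\epsilon}-Y^-)(\pm T/2)=O(e^{-T/4})$. Let $\bar\gamma$ be the mirror image of $\gamma$ in the real axis. Then $\pm T+\bar\gamma$ lies in $D_{\pm\epsilon}\cap D^-$, and \eqref{local} with $t_1=\pm T/2$ gives
\[
Y_{\pm\epsilon}(\pm T+t)=Y^-(t)+O(e^{-T/4})\qquad\forall t\in\bar\gamma\,,\ |\Re t|\le T/2\,.
\]
The last two displays give \eqref{jump} on the left half and on the right half of $J$, respectively.
\qed

\medskip

By (ii) and Vitali's theorem, $Y_\epsilon(t)$ and $Y_\epsilon(T+t)$ converge as $\epsilon\to0$, locally uniformly on $\mathbb{C}\setminus\Sigma$ and on $\mathbb{C}\setminus(-\Sigma)$, respectively. By dominated convergence the $\Pi_\pm$ components of \eqref{int} remain valid in the limit, with $x=-1/t$. We denote by $Y_0$ the limit on $J$.

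\section{The auxiliary maps $\phi$, $G$, and $P$}\label{aux}

We apply Proposition \ref{Y} to a system in three unknowns. The first straightens the neck, the second decouples the transverse modes, and the third accounts for the boundary data.

The expression \eqref{CR} vanishes for $\psi=\phi$ if
\begin{equation}\label{phi}
\phi_\zeta=-i\phi_s-i\,\frac{(\partial_s\Gamma_s)(E)}{\Gamma_s'(E)\,v(E)}\,,\qquad E=E(x,is+\phi)\,.
\end{equation}
The last term is divisible by $v(x)$ and vanishes for $s$ near $\pm1$. Since $H^3(\mathbb{T})$ is a Banach algebra, \eqref{phi} has the form \eqref{eq} in $H^3(\mathbb{T})$, with $\Lambda=-i\partial_s$.

For a solution of \eqref{phi} we have $Z_\zeta=-iZ_s$ and $\mathsf{A}_\phi=I$. Moreover, $W\equiv W_\phi$ and $B\equiv B_\phi$ satisfy
\[
W=-m(Z(s),Z(-s))\,Z_s(s)\,Z_s(-s)\,,\qquad B_{\zeta\zeta}=-(1-s)(\mathsf{f}_1\circ Z)_{ss}(0)-s\,(\mathsf{f}_2\circ Z)_{ss}(1)\,.
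\]
The right hand sides contain no derivative in $\zeta$. Each is the product of $v(x)$ and a holomorphic map of $(x,\epsilon^2,\phi)\in\mathbb{C}^2\times H^3(\mathbb{T})$ with values in $L^\infty(0,1)$.

Let $A$ be the square root of $-\partial_s^2$ in $L^2(0,1)$ with Dirichlet conditions, so that $Ae_k=k\pi e_k$ for $e_k\equiv\sqrt2\sin k\pi s$. For $u=B+w$, with $w=0$ at $s=0,1$, the equation $u_{\zeta\zeta}+u_{ss}+\lambda Wu=0$ reads
\begin{equation}\label{strip}
w_{\zeta\zeta}-A^2w+\lambda Ww+N=0\,,\qquad N\equiv B_{\zeta\zeta}+\lambda WB\,.
\end{equation}
We set $y_\pm\equiv\frac12(A^{1/2}w\pm A^{-1/2}w_\zeta)$ and $y\equiv(y_+,y_-)\in\mathcal{H}\equiv L^2(0,1)^2$. Then \eqref{strip} becomes
\begin{equation}\label{y}
y_\zeta=\Lambda_0y+Vy+\mathsf{n}\,,
\end{equation}
where
\[
\Lambda_0\equiv A\oplus(-A)\,,\qquad(Vy)_\pm\equiv\mp\frac\lambda2A^{-1/2}WA^{-1/2}(y_++y_-)\,,\qquad\mathsf{n}_\pm\equiv\mp\frac12A^{-1/2}N\,.
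\]
The operator $A^{-1/2}$ belongs to the Schatten class of order $4$. So $V$ is a Hilbert--Schmidt operator, of norm at most $C|\lambda|\|W\|_\infty$. We couple \eqref{phi} with
\begin{equation}\label{GP}
G_\zeta=\Lambda_0G-G\Lambda_0+V(I+G)\,,\qquad P_\zeta=\Lambda_0P+VP+\mathsf{n}\,,
\end{equation}
where $G$ is a Hilbert--Schmidt operator in $\mathcal{H}$ and $P\in\mathcal{H}$.

The commutator with $\Lambda_0$ is diagonal on the matrix units of the eigenbasis of $\Lambda_0$, with eigenvalues in $\pi\mathbb{Z}$. Hence \eqref{phi} and \eqref{GP} form an equation of type \eqref{eq} for $Y=(\phi,G,P)$. From now on $Y_\epsilon=(\phi,G,P)$ is the solution given by Proposition \ref{Y}, with $\lambda$ in a fixed disc and $R$ large. In the next proposition $q$ stands for $q(\delta)$, and functions are evaluated at given values of $x$.

\begin{prop}\label{dtn}
Let $\delta\neq0$ be real and small. Let $w$ be an $H^1$ solution of \eqref{strip} on the part $|x|<r$ of the neck, with $w=0$ at $s=0,1$. Then $c\equiv(I+G)^{-1}(y-P)$ satisfies $c_\zeta=\Lambda_0c$ and
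\begin{equation}\label{trans}
c_+(-r)=\mathcal{Q}\,c_+(r)\,,\qquad c_-(r)=\mathcal{Q}\,c_-(-r)\,,\qquad\text{where }\ \mathcal{Q}e_k\equiv(qe^{-\pi\beta})^ke_k\,.
\end{equation}
Conditions \eqref{trans} determine $A^{-1/2}w_\zeta(\pm r)$ as a bounded affine function of $A^{1/2}w(\pm r)$. Its coefficients are holomorphic in $(\epsilon^2,q,Y_{\epsilon|J})$, regarded as independent variables near $(0,0,Y_0)$.
\end{prop}
\proof
By the trace theorem and \eqref{strip}, $y$ is bounded and continuous with values in $\mathcal{H}$, and it solves \eqref{y} weakly. The operator $G$ is small, and by \eqref{GP} its commutator with $\Lambda_0$ is bounded. So $I+G$, its inverse, and their adjoints preserve the domain of $\Lambda_0$. We may therefore substitute $y=P+(I+G)c$ in \eqref{y}, and we obtain $c_\zeta=\Lambda_0c$ componentwise.

For $\delta>0$, \eqref{trans} now follows from \eqref{length}. For $\delta<0$ we have $\zeta\to+\infty$ on the left half of the neck and $\zeta\to-\infty$ on the right half. Since $c$ is bounded, $c_+(-r)=c_-(r)=0$. This is \eqref{trans} with $q=0$.

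By \eqref{trans}, the pair $A^{1/2}w(\pm r)=(y_++y_-)(\pm r)$ is an affine function of the pair $c_\pm(\pm r)$. Its linear part differs from the identity by $O(\|G\|+\|\mathcal{Q}\|)$ and can be inverted by a Neumann series. This proves the last assertion.
\qed

\section{Representation of $u_\delta$ in terms of analytic maps}\label{rep}

We fix a compact set $K\subseteq\mathbb{C}$ which contains no Dirichlet eigenvalue of $\Omega(0)$. We also fix an open set $\Omega_M$ with $\mathrm{supp}\,\varrho\subseteq\Omega_M$ and $\mathrm{cl}\,\Omega_M\subseteq\Omega(0)$. We take $r$ so small that the neck stays away from $\mathrm{cl}\,\Omega_M$.

\begin{lem}\label{mosco}
As $\delta\to0$, the resolvent of the Dirichlet Laplacian of $\Omega(\delta)$, extended by zero to $L^2(\mathbb{R}^2)$, converges in norm to that of $\Omega(0)$. In particular, $(-\Delta-\lambda)^{-1}$ is bounded from $H^{-1}(\Omega(\delta))$ to $H^1_0(\Omega(\delta))$, uniformly for $\lambda\in K$ and small $\delta$.
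\end{lem}
\proof
Each compact subset of $\Omega(0)$ lies in $\Omega(\delta)$ for small $\delta$. A weak limit in $H^1(\mathbb{R}^2)$ of functions of $H^1_0(\Omega(\delta))$ vanishes almost everywhere outside $\Omega(0)$. It belongs to $H^1_0(\Omega(0))$, because $\partial\Omega(0)$ is Lipschitz away from one point and points have zero capacity. So the spaces $H^1_0(\Omega(\delta))$ converge in the sense of Mosco. For uniformly bounded sets this implies norm convergence of the resolvents (see Daners \cite{Da}). The last assertion follows from the spectral theorem.
\qed

\medskip

For real $\delta\neq0$, let $\mathcal{P}$ be the Banach space of the $C^1$ functions $\psi$ on $\mathcal{I}\times\mathbb{T}$ which vanish for $|x|\ge2r$ and for which $\|\psi\|_{C^1}+\|\nabla\psi\|_{L^2}$ is finite. Here the norms refer to $(\zeta,s)$. We define the bilinear form
\[
\mathfrak{a}_\psi(u,\omega)\equiv\int_{\text{neck}}(\mathsf{A}_\psi\nabla u\cdot\nabla\omega-\lambda W_\psi u\omega)\,d\zeta\,ds+\int_{\Omega(\delta)\setminus\text{neck}}(\nabla u\cdot\nabla\omega-\lambda u\omega)\,d\xi\,.
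\]
Thus $\mathfrak{a}_0$ is the form of $-\Delta-\lambda$. Outside the neck we extend $B_\psi$, independently of $\psi$, to a Lipschitz function with boundary values $f_\delta$. The next proposition says that a complex deformation of the neck cannot be seen from outside.

\begin{prop}\label{inv}
There is $\rho_1>0$, independent of $r$, of small $\delta\neq0$, and of $\lambda\in K$, with the following property. If $\psi\in\mathcal{P}$ and $\|\psi\|_{C^1}<\rho_1$, then $\mathfrak{a}_\psi$ defines an isomorphism from $H^1_0(\Omega(\delta))$ to its dual, with uniformly bounded inverse. There is a unique $u^\psi\in B_\psi+H^1_0(\Omega(\delta))$ such that
\[
\mathfrak{a}_\psi(u^\psi,\omega)=\int\varrho\,\omega\,d\xi\qquad\forall\omega\in C^\infty_c(\Omega(\delta))\,,
\]
and $u^\psi=u_\delta$ on $\Omega_M$. If $\delta>0$, then also $\mathfrak{a}_\psi(u^\psi,u^\psi)=\mathfrak{a}_0(u_\delta,u_\delta)$.
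\end{prop}
\proof
By Section \ref{neck}, the norm of $\mathfrak{a}_\psi-\mathfrak{a}_0$ on $H^1_0(\Omega(\delta))$ is at most $C\|\psi\|_{C^1}$. So the first assertion follows from Lemma \ref{mosco}.

We check that $\mathfrak{a}_\psi(B_\psi,\cdot)$ is bounded on $H^1_0(\Omega(\delta))$. This requires an argument only for $\delta<0$. The function $v$ is square integrable in $\zeta$, so $\partial_\zeta B_\psi$, $W_\psi$, and $\mathsf{A}_\psi-I$ are square integrable (cf.~\eqref{almost}). The derivative $\partial_sB_\psi$ is bounded and independent of $s$, so $\int\partial_sB_\psi\,\partial_s\omega\,ds=0$. Hence the functional is bounded, and it depends holomorphically on $\psi\in\mathcal{P}$.

It follows that $u^\psi$ exists and that $u^\psi-B_\psi$ is holomorphic on the convex open set $\{\psi\in\mathcal{P}:\|\psi\|_{C^1}<\rho_1\}$. If $\psi$ is real, then the problem for $u^\psi$ is problem \eqref{dir} written in other coordinates. Its solution is bounded, by local elliptic estimates on the unit squares of the strip. So the asserted identities hold for real $\psi$. Since $\mathcal{P}$ is the complexification of the space of its real elements, they hold for all $\psi$.
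\qed

\medskip

We can now prove the main result.

\begin{thm}\label{main}
Let (H1) and (H2) hold, and let $K$ and $\Omega_M$ be as above. Then the following statements hold.
\begin{enumerate}
\item[(i)] There is a map $\mathcal{U}$, holomorphic near $(0,0,Y_0)$, such that
\[
u_{\delta|\Omega_M}=\mathcal{U}[\epsilon^2,q(\delta),Y_{\epsilon|J}]
\]
for all $\lambda\in K$ and all small $\delta\neq0$ of either sign. In particular, $\delta\mapsto u_{\delta|\Omega_M}$ is a convergent transseries with values in $C(K,H^1(\Omega_M))$, and \eqref{intro} holds.
\item[(ii)] Let $\lambda=0$ and $\varrho=0$, and let $f_1$ and $f_2$ be constant near $0$. Then there is $\mathsf{e}\in\mathcal{T}(\mathbb{C})$ such that
\[
\int_{\Omega(\delta)}|\nabla u_\delta|^2\,d\xi=(f_2(0)-f_1(0))^2\,\ell(\delta)+\mathsf{e}(\delta)\qquad\text{for small }\delta>0\,.
\]
\end{enumerate}
\end{thm}
\proof
Let $\eta(x)$ be a cut-off function with $\eta=1$ for $|x|\le r$, $\eta=0$ for $|x|\ge2r$, and $|\eta'|\le C/r$. We take $\psi\equiv\eta\phi$. By Proposition \ref{Y}~(i) and \eqref{phi} we have $\phi=O(r)$ and $\nabla\phi=O(v)$. So $\psi\in\mathcal{P}$ and $\|\psi\|_{C^1}\le Cr$. We fix $r$ so small that Propositions \ref{dtn} and \ref{inv} apply. Then it suffices to represent $u^\psi=B_\psi+w$.

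Let $\Omega_r(\delta)$ be obtained from $\Omega(\delta)$ by removing the part $|x|\le r$ of the neck. We first identify it with $\Omega_r(0)$. We extend $\Theta_\delta$ into $Q$ so that it is affine on vertical segments. By cut-off functions we make it equal to the identity near $\mathrm{cl}\,\Omega_M$, and equal to the map which preserves $(x,s)$ for $|x|\le2r$. The latter interpolation is done in the coordinates $(x,s)$, for $2r<|x|<3r$. All these maps are the identity for $\delta=0$. So we obtain an analytic family of bi-Lipschitz maps from $\Omega_r(0)$ onto $\Omega_r(\delta)$. We choose the extension of $B_\psi$ so that its pull-back is analytic in $\delta$.

Let $\mathcal{X}$ be the space of the functions of $H^1(\Omega_r(0))$ which vanish on $\partial\Omega(0)$, and let $\mathfrak{a}^r_\psi$ be the contribution of $\Omega_r(\delta)$ to $\mathfrak{a}_\psi$. For $|x|<r$ the function $w$ solves \eqref{strip}. By Green's formula its restriction to $\Omega_r(\delta)$ satisfies
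\begin{equation}\label{red}
\mathfrak{a}^r_\psi(B_\psi+w,\omega)+\Bigl[\int_0^1(B_\zeta+w_\zeta)\,\omega\,ds\Bigr]_{x=-r}^{x=r}=\int\varrho\,\omega\,d\xi\qquad\forall\omega\in\mathcal{X}\,,
\end{equation}
where $w_\zeta(\pm r)$ is expressed in terms of $w(\pm r)$ by Proposition \ref{dtn}. The boundary terms are bounded on $\mathcal{X}$, because the traces at $x=\pm r$ lie in the domain of $A^{1/2}$.

We eliminate $\phi_\zeta$ by means of \eqref{phi}. Then \eqref{red} takes the form
\[
\mathcal{L}[\epsilon^2,q,Y_{\epsilon|J},\lambda]\,w=\mathcal{F}[\epsilon^2,q,Y_{\epsilon|J},\lambda]\,.
\]
Here $\mathcal{L}$ and $\mathcal{F}$ are holomorphic, with values in the bounded operators from $\mathcal{X}$ to $\mathcal{X}'$ and in $\mathcal{X}'$, respectively. These two maps are the same for both signs of $\delta$.

We claim that $\mathcal{L}[0,0,Y_0,\lambda]$ is invertible for $\lambda\in K$. Let $\delta>0$ and $\Phi\in\mathcal{X}'$. The Dirichlet problem on the part $|x|<r$ of the neck is uniquely solvable, because $\lambda W$ is small. Hence restriction is a bijection from the solutions in $H^1_0(\Omega(\delta))$ of $\mathfrak{a}_\psi(w,\omega)=\Phi(\omega_{|\Omega_r(\delta)})$ to the solutions of $\mathcal{L}w=\Phi$. By Proposition \ref{inv}, the operator $\mathcal{L}[\epsilon^2,q(\delta),Y_{\epsilon|J},\lambda]$ is invertible and its inverse is bounded uniformly in $\delta$. It converges in norm to $\mathcal{L}[0,0,Y_0,\lambda]$ as $\delta\to0^+$, and the claim follows.

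We regard $Y_{\epsilon|J}$ as an element of $C(K\times J,H)$ and set $\mathcal{U}\equiv(B_\psi+\mathcal{L}^{-1}\mathcal{F})_{|\Omega_M}$. Then (i) follows from Proposition \ref{Y}~(ii) and Lemma \ref{T}~(i).

In case (ii), the Dirichlet integral equals $\mathfrak{a}_\psi(u^\psi,u^\psi)$, and $B=(1-s)f_1(0)+sf_2(0)$ in the neck. By \eqref{length}, the part $|x|<r$ contributes
\[
(f_2(0)-f_1(0))^2(\ell+\beta)+\Bigl[\int_0^1ww_\zeta\,ds\Bigr]_{x=-r}^{x=r}\,.
\]
The last term, $\beta$, and the contribution of $\Omega_r(\delta)$ are holomorphic in $(\epsilon^2,q,Y_{\epsilon|J})$. This proves (ii).
\qed

\medskip

Statement (ii) applies in particular to the capacity of one hole relative to the rest of the boundary. We now turn to the spectrum.

\begin{thm}\label{eig}
Let $\lambda_0$ be a Dirichlet eigenvalue of $\Omega(0)$ of multiplicity $\nu$. Then there is a convergent transseries $M$, with values in the symmetric $\nu\times\nu$ matrices, such that the Dirichlet eigenvalues of $\Omega(\delta)$ near $\lambda_0$ are the eigenvalues of $M(\delta)$, with the same multiplicities, for all small $\delta\neq0$. If $\nu=1$, the eigenvalue itself is a convergent transseries.
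\end{thm}
\proof
Let $K$ be a small circle around $\lambda_0$. By Lemma \ref{mosco} it encloses exactly $\nu$ eigenvalues $\mu_1,\dots,\mu_\nu$ of $\Omega(\delta)$. Let $\varphi_1,\dots,\varphi_\nu$ be corresponding real orthonormal eigenfunctions. We choose real $\varrho_1,\dots,\varrho_\nu\in C^\infty_c(\Omega(0))$ close in $L^2$ to an orthonormal basis of the eigenspace of $\lambda_0$. For $j=0,1$ we set
\[
(M_j)_{ab}\equiv-\frac1{2\pi i}\oint_K\lambda^j\int\varrho_a\,(-\Delta-\lambda)^{-1}\varrho_b\,d\xi\,d\lambda\,.
\]
By Theorem \ref{main} with $f=0$, both matrices are of class $\mathcal{T}$. By Lemma \ref{mosco}, the limit of $M_0$ is close to $I$. With $\Xi_{ak}\equiv\int\varrho_a\varphi_k\,d\xi$ we have $M_0=\Xi\,\Xi^t$ and $M_1=\Xi\,\mathrm{diag}(\mu_k)\,\Xi^t$. Thus $M\equiv M_0^{-1/2}M_1M_0^{-1/2}$ has the required eigenvalues, and it is of class $\mathcal{T}$ by Lemma \ref{T}~(i).
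\qed

\medskip

As an illustration, consider a dumbbell which is symmetric under $\xi_1\mapsto-\xi_1$ and falls into two pieces at $\delta=0$. If we take $\varrho_1$ even and $\varrho_2$ odd, then $M$ is diagonal. So each of the two lowest eigenvalues is a convergent transseries. They coincide for $\delta<0$ and hence have the same $U_0$. Their splitting for $\delta>0$ is therefore a convergent series in the positive powers of $q(\delta)$.

\section{Asymptotic behaviour as $\delta\to0$ and divergence of the Taylor series}\label{as}

By Lemma \ref{T}~(iii), the transseries of Section \ref{rep} are of Gevrey class $3$ in a full neighbourhood of $\delta=0$. We now show that in general they are not of any smaller class. We denote by $(\cdot,\cdot)$ the Hermitian product of $L^2(0,1)$. For a solution of \eqref{red} with $q=0$ we set
\[
\alpha_\pm\equiv(c_\pm(\pm r),e_1)\,.
\]
These are the amplitudes of the first modes which enter the neck at its two ends.

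\begin{thm}\label{div}
Let $\lambda=0$ and $\varrho=0$, and let $\Omega_M$ meet every component of $\Omega(0)$. Let $\sum a_n\delta^n$ be the Taylor series of $u_{\delta|\Omega_M}$. Then the following statements hold.
\begin{enumerate}
\item[(i)] In $H^1(\Omega_M)$ we have $\displaystyle\lim_{n\to\infty}\frac{a_n}{(2n-1)!}\Bigl(\frac{\pi^4}\kappa\Bigr)^n=-\frac2\pi\Im U_1(0)$.
\item[(ii)] The linear map $f\mapsto\Im U_1(0)$ is not zero. It is nonzero at some $f$ for which $f_1$ is a polynomial near $0$ and $f_2=0$.
\end{enumerate}
\end{thm}
\proof
The function $U_0$ is real on the imaginary axis, so $U_0(-\sqrt\delta)=\overline{U_0(\sqrt\delta)}$ for $\delta>0$. Since $u_\delta$ is real, \eqref{intro} gives
\[
U_0(\sqrt\delta)-U_0(-\sqrt\delta)=2i\Im U_0(\sqrt\delta)=-2i\,q(\delta)\bigl(\Im U_1(0)+o(1)\bigr)\,.
\]
Then (i) follows from Lemma \ref{borel}~(ii).

We prove (ii) in three steps. We fix a cut-off function $\chi_0$ which is supported in $]-d_1,d_1[$ and equals $1$ near $0$. For a polynomial $\mathsf{f}$ we take $f_1\equiv\chi_0(\xi_1)\mathsf{f}(\kappa\xi_1)$, and $f\equiv0$ on the rest of the boundary. In the coordinate constructed in Lemma \ref{chart} we then have $\mathsf{f}_1=\mathsf{f}$ at $\delta=0$. By linearity one value of $r$ serves for all $\mathsf{f}$. Since $\lambda=0$, we have $G=0$. In the rest of the proof $\epsilon=0$.

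{\it Step 1: the form of $U_1(0)$.} We differentiate \eqref{red} and \eqref{trans} with respect to $q$ at $q=0$. The derivative of $w$ solves \eqref{red} with zero data and with the conditions
\[
y_+(-r)=e^{-\pi\beta}\alpha_+e_1\,,\qquad y_-(r)=e^{-\pi\beta}\alpha_-e_1\,.
\]
Therefore
\[
U_1(0)=\alpha_+[\mathsf{f}]\,\Psi_++\alpha_-[\mathsf{f}]\,\Psi_-\qquad\text{on }\Omega_M\,,
\]
where $\Psi_\pm\in\mathcal{X}$ do not depend on $\mathsf{f}$. They are not zero, because their Cauchy data at $x=\mp r$ are not zero.

The functions $\Psi_\pm$ have the unique continuation property. They are harmonic outside the neck. In the neck we write $d\Psi_\pm=g\,dz+\tilde g\,d\tilde z$. The equation $\mathrm{div}(\mathsf{A}_\psi\nabla\Psi_\pm)=0$ says that $g\,dz-\tilde g\,d\tilde z$ is closed too, so $g$ is holomorphic in $z$ and $\tilde g$ is holomorphic in $\tilde z$. Hence there is a point of $\Omega_M$ where the values $k_\pm$ of $\Psi_\pm$ are not both zero. It suffices to show that $\alpha\equiv k_+\alpha_++k_-\alpha_-$ cannot be real on all real polynomials.

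{\it Step 2: the functionals $\alpha_\pm$.} Let $\mathcal{C}\equiv\{z:|\Im z|\le|\Re z|/2\,,\ |z|\le\kappa d_1\}$. We call a linear map of $\mathsf{f}$ tame if it is bounded by a multiple of $\sum_{j\le2}\sup_{\mathcal{C}}|\mathsf{f}^{(j)}|$. Let $Z_-(t)$ and $Z_+(t)$ be the limits of $Z(0)$ on $\mathbb{C}\setminus\Sigma$ and on $\mathbb{C}\setminus(-\Sigma)$ described at the end of Section \ref{ode}. Since $Z(0)=E(-1/t,\phi(0))$, we have
\begin{equation}\label{Zt}
-1/Z_\pm(t)=t+O(1/R)\,,\qquad\zeta=t+O(\log|t|)\,.
\end{equation}
In particular, $Z_\pm(t)\in\mathcal{C}$ for real $t$.

In \eqref{GP} we now have $V=0$ and $N=(1-s)\,\partial_\zeta^2\,\mathsf{f}(Z(0))$. By \eqref{int}, $P_+(-r)$ and $P_-(r)$ are integrals over real half-lines, so they are tame. For $q=0$, conditions \eqref{trans} involve no other component of $P$. Hence $w$ and $y(\pm r)$ are tame as well.

The paths which give $P_-(-r)$ and $P_+(r)$, instead, must go around the wedge. For their first components we use a real half-line together with the lower half $\gamma_-$, respectively the upper half $\gamma_+$, of the circle $|t|=4R$. We integrate by parts twice on the half circles and recall that $c=y-P$. Since $(1-s,e_1)\neq0$, we obtain
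\begin{equation}\label{alpha}
\alpha_\pm[\mathsf{f}]=C_\pm\int_{\gamma_\pm}e^{\mp\pi\zeta}\,\mathsf{f}(Z_\pm)\,d\zeta+\text{a tame functional}\,,\qquad C_\pm\neq0\,.
\end{equation}

{\it Step 3: the Cauchy transform.} For large $|\varpi|$ let $\hat\alpha(\varpi)\equiv\sum_{n\ge0}\alpha[z^n]\,\varpi^{-n-1}$. Assume that $\alpha$ is real on real polynomials, so that $\hat\alpha(\bar\varpi)=\overline{\hat\alpha(\varpi)}$. We continue $\hat\alpha$ towards $0$ along the four diagonal rays, and this symmetry persists.

By the Hahn--Banach theorem, a tame functional contributes a function which is holomorphic off $\mathcal{C}$ and is $O(|\varpi|^{-3})$ on these rays. Each upper ray crosses the arc $Z_+(\gamma_+)$ once, and each lower ray crosses $Z_-(\gamma_-)$ once. After the crossing, the Cauchy integral coming from \eqref{alpha} acquires a residue term. This term is a nonzero multiple of $e^{\mp\pi\zeta}\,d\zeta/dZ_\pm$, evaluated where $Z_\pm=\varpi$. By \eqref{Zt} it continues along the whole ray, and its contribution to $\hat\alpha$ has modulus
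\[
|k_\pm|\exp\bigl(\pm\pi\Re(1/\varpi)+O(\log|1/\varpi|)\bigr)\,.
\]
Thus $\hat\alpha$ grows at most like a power of $1/|\varpi|$ on the rays $\arg\varpi=-\pi/4$ and $\arg\varpi=3\pi/4$. On the two conjugate rays it grows exponentially, unless $k_+=0$ and $k_-=0$, respectively. The symmetry forces $k_+=k_-=0$, which is a contradiction.
\qed

\medskip

Finally, we show that divergence occurs for eigenvalues too, already in the simplest geometry.

\begin{thm}\label{discs}
There is $\lambda_*>0$ with the following property. Let $\Omega^o$ be a bounded connected Lipschitz open set containing $\{|\xi|\le3\}$. Let $\Omega(\delta)$ be obtained by removing from $\Omega^o$ the closed unit discs centred at $(0,\pm(1+\delta/2))$, and let $\mu(\delta)$ be its first Dirichlet eigenvalue. If $\mu(0)<\lambda_*$, which holds when $\Omega^o$ contains a sufficiently large disc, then there is $C>0$ such that
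\[
\frac{\mu^{(n)}(0)}{n!}\sim-C\,\frac{(2n-1)!}{(2\pi^2)^{2n}}\qquad\text{as }n\to\infty\,.
\]
\end{thm}
\proof
Here $\kappa=1$. Properties (i) and (ii) of Lemma \ref{chart} hold with a M\"obius coordinate $z$, with $v/p$ independent of $z$, and with $b=0$. Then $\phi=0$, and $(\zeta,s)$ are real bipolar coordinates. No deformation is needed, so we can fix $r$ independently of $\Omega^o$ for $|\lambda|\le1$. We have $P=0$ and $G=O(\lambda)$. At $\epsilon=0$ we have $\zeta=t=-1/x$ and $-1/\xi=\zeta+i\varsigma$, where $\varsigma\equiv s-1/2$. Thus $W=(\zeta^2+\varsigma^2)^{-2}$.

Let $\mu_0(\epsilon)$ be the term of order zero of the transseries of $\mu$, written as a function of $\epsilon$. We take a nonzero $\varrho\ge0$ and a small circle $K$ around $\mu(0)$, and we set
\[
w(\epsilon)\equiv-\frac1{2\pi i}\oint_K\mathcal{L}[\epsilon^2,0,Y_{\epsilon|J},\lambda]^{-1}\varrho\,d\lambda\,.
\]
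For $\delta<0$ this is the restriction of a positive first eigenfunction. So it solves \eqref{red} with zero data, $q=0$, and $\lambda=\mu_0(\epsilon)$. By analytic continuation the same equation holds for $\epsilon>0$.

We first show that the amplitude $\alpha_-$ of $w(0)$ is not zero. Let $\delta<0$. On the left half of the neck, $j\equiv(w,e_1)$ is positive, tends to $0$, and satisfies $j_{\zeta\zeta}\le\pi^2j$. By the maximum principle, $j(\zeta)\ge j(\zeta_0)e^{-\pi(\zeta-\zeta_0)}$, where $\zeta_0$ corresponds to $x=-r$. On the other hand, Proposition \ref{dtn} gives $j(\zeta)\le C|\alpha_-|e^{-\pi(\zeta-\zeta_0)}+O(e^{-2\pi\zeta})$. Hence $|\alpha_-|\ge j(\zeta_0)/C$, and $j(\zeta_0)$ has a positive limit as $\delta\to0^-$.

Now let $\epsilon>0$. We continue $w(\epsilon)$ from $x=-r$ up to $x=r$ by the formula $y=(I+G)e^{(\zeta-\zeta_0)\Lambda_0}c(-r)$, which makes sense because $c_+(-r)=0$. In the same way we continue it from $x=r$ down to $x=-r$, on a second copy of the neck. We apply Green's formula on the union of $\Omega_r(\delta)$ and the two copies. It shows that $-\Im\mu_0(\epsilon)\int|w|^2$ is the sum of the fluxes $\Im\int\bar w\,\partial_nw$ through the two free ends. By dominated convergence, $\int|w|^2$ has a positive limit as $\epsilon\to0$.

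At the free end $x=r$ we have $y=qe^{-\pi\beta}\alpha_-(I+G(r))(0,e_1)+O(q^2)$, with $q=q(\delta)$. The flux there is
\[
2\Im(y_+,y_-)=q^2e^{-2\pi\beta}\bigl(|\alpha_-|^2\,\mathsf{s}(\mu(0))+o(1)\bigr)\,,
\]
where $\mathsf{s}(\lambda)$ is the value of $2\Im(y_+,y_-)$ for $y=(I+G(r))(0,e_1)$ and $\epsilon=0$. By \eqref{int}, for small real $\lambda$,
\[
\mathsf{s}(\lambda)=\frac\lambda\pi\,e^{-2\pi/r}\,\Im\int_{-1/r}^{+\infty}e^{-2\pi\zeta}\int_0^1\frac{2\sin^2\pi s}{(\zeta^2+\varsigma^2)^2}\,ds\,d\zeta+O(\lambda^2)\,,
\]
where the path passes above the poles. By the residue theorem, the imaginary part equals
\[
\pi\int_0^1\sin^2(\pi s)\,\frac{\sin2\pi\varsigma-2\pi\varsigma\cos2\pi\varsigma}{\varsigma^3}\,ds\,.
\]
This is positive, because $\sin\tau>\tau\cos\tau$ for $0<\tau\le\pi$. At the other free end the substitution $\zeta\mapsto-\zeta$ leads to the same leading term, with $\alpha_+$ in place of $\alpha_-$.

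Hence, if $\lambda_*$ is small enough, $\Im\mu_0(\epsilon)=-(C'+o(1))\,e^{-2\pi^2/\sqrt\delta}$ with $C'>0$. Since $\mu_0(-\epsilon)=\overline{\mu_0(\epsilon)}$, the conclusion follows from Lemma \ref{borel}~(ii).
\qed

\end{document}
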